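\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\newcommand{\A}{\mathbb{A}_d}
\newcommand{\Anot}{\mathbb{A}_d^{(0)}}
\newcommand{\sys}{\mathscr{A}_d}
\newcommand{\ncm}{\mathscr{A}_d^{\dagger}}
\newcommand{\E}{\mathscr{E}_d}
\newcommand{\hardy}{\mathbb{H}^2_d}
\newcommand{\Linf}{\mathfrak{L}^\infty_d}
\newcommand{\F}{\mathbb{F}^d}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vN}{\mathrm{vN}}
\newcommand{\An}{\mathrm{An}_d}
\newcommand{\AC}{\mathrm{AC}_d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
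\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title{A sharp non-commutative F\&M Riesz Theorem and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jury, Martin and Timko proved that a non-commutative (NC) measure has no von Neumann part if all of its positive moments vanish. We show that, in $d\geq2$ variables, it is enough for the moments to satisfy a single non-trivial linear recurrence, up to a square-summable error. This fails for recurrences of infinite length, however fast their coefficients decay. We also give an exact formula for the norm of the von Neumann part of any NC measure. In particular, this part vanishes if and only if multiplication by inner free polynomials brings the measure arbitrarily close to the analytic measures. The example establishing sharpness yields a short proof of Read's theorem that the algebra of all bounded operators is a free semigroup algebra.
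\end{abstract}

\section{Introduction}

A complex measure on the unit circle is analytic if it annihilates $z,z^2,z^3,\ldots$. By the theorem of F.~and M.~Riesz, such a measure has no singular part \cite[Chapter 4]{Hoff}. The hypothesis says that the measure annihilates the ideal of the disk algebra generated by $z$. One cannot replace $z$ by an arbitrary non-zero polynomial, since the point mass at $1$ annihilates the ideal generated by $1-z$.

In several non-commuting variables, the disk algebra is replaced by the \emph{free disk algebra} $\A$, generated by the left shifts $L_1,\ldots,L_d$ on the full Fock space. An \emph{NC measure} is a bounded linear functional on the norm closure $\sys$ of $\A+\A^*$. It is \emph{analytic} if its moments $\mu(L^\alpha)$ vanish for all non-empty words $\alpha$. Kennedy \cite{Ken} showed that every row isometry splits into an absolutely continuous summand, a summand of dilation type, and a summand of \emph{von Neumann type}, which he calls singular. The last of these generates a self-adjoint weakly closed algebra and is the counterpart of a singular unitary. That it can be non-zero when $d\geq2$ is a theorem of Read \cite{Read}; see also \cite{Dav}.

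Building on \cite{JM}, Jury, Martin and Timko used Kennedy's decomposition to define the \emph{von Neumann part} $\mu_{\vN}$ of an NC measure. Their NC F\&M Riesz theorem states that $\mu_{\vN}=0$ whenever $\mu$ is analytic \cite[Theorem 5.5]{JMT}. Clou\^atre, Martin and Timko had obtained a parallel theorem on the Cuntz algebra \cite[Theorem A]{CMT}, and both papers show that an analytic NC measure need not be absolutely continuous. Related F\&M Riesz properties are studied in \cite{KY,CT,BC}.

In this paper we weaken the hypothesis of these theorems and find the condition that is both necessary and sufficient. Let $d\geq2$. The first part of our main result, Theorem \ref{main}, implies that
\begin{equation}\label{introrec}
\sum_{\alpha}|\mu(L^\alpha f)|^2<\infty\ \text{ for one non-zero free polynomial } f
\qquad\Longrightarrow\qquad \mu_{\vN}=0.
\end{equation}
In terms of the Hankel matrix $[\mu(L^{\alpha\beta})]_{\alpha,\beta}$, the theorem of \cite{JMT} says that if $\mu_{\vN}\neq0$, then some column with $\beta\neq\varnothing$ is non-zero. By \eqref{introrec}, all of the columns are then linearly independent, even modulo $\ell^2$. The point mass above shows that this has no one-variable analogue. The second part of Theorem \ref{main} is the identity
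\begin{equation}\label{introformula}
\|\mu_{\vN}\|=\inf_\theta\ \dist\big(\mu(\,\cdot\,\theta),\ \{\text{analytic NC measures}\}\big),
\end{equation}
where $\mu$ is any NC measure and $\theta$ runs over the inner free polynomials. Taking $\theta=I$ recovers the theorem of \cite{JMT}, and the equality supplies its converse.

Theorem \ref{sharp} shows that the polynomials in \eqref{introrec} cannot be replaced by any class of power series defined by a rate of decay. Theorem \ref{subgroup} determines the subgroups of the free group off which the vanishing of moments forces $\mu_{\vN}=0$; analyticity is the case of the trivial subgroup. Theorem \ref{analytic} describes what analyticity itself gives beyond $\mu_{\vN}=0$.

Our starting point, as in \cite{DLP,CMT}, is the structure theorem for free semigroup algebras applied to the second dual of $\A$. We do not use the additivity of the absolutely continuous and dilation parts asserted in \cite{JMT}, which fails by Example \ref{nonadd}. A closer comparison with earlier work is made in Remark \ref{relate}.

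\section{Background and Notation}

We mostly follow the notation of \cite{JMT}. Results in \cite{JMT,CMT,KY} are numbered as in the arXiv versions. Throughout, $2\leq d<\infty$, inner products are linear in the second argument, and $P^\perp=I-P$ for a projection $P$.

Let $\F$ be the monoid of words in the letters $1,\ldots,d$, with empty word $\varnothing$. The Fock space $\hardy$ has orthonormal basis $\{\mathfrak z^\alpha\}_{\alpha\in\F}$, with $1=\mathfrak z^\varnothing$, and $L^\alpha\mathfrak z^\beta=\mathfrak z^{\alpha\beta}$. The operators $L_1,\ldots,L_d$ given by single letters form a \emph{row isometry}: $L_j^*L_k=\delta_{j,k}I$. They generate the Cuntz--Toeplitz $C^*$-algebra $\E$, and every row isometry is the image of $L$ under a unital $*$-representation of $\E$.

A \emph{free polynomial} is a finite linear combination of the $L^\alpha$. The norm and weak-$*$ closures of the free polynomials in $\mathscr L(\hardy)$ are $\A$ and $\Linf$. The coefficients of $f\in\A$ are $\hat f_\alpha=\ip{\mathfrak z^\alpha}{f1}$. We write $f(0)=\hat f_\varnothing$ and $\Anot=\{f\in\A: f(0)=0\}$, and we call $f$ \emph{inner} if $f^*f=I$.

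The space of NC measures is $\ncm$. Since $\A^*\A\subseteq\sys$, the formulas
\[
(f\cdot\mu)(b):=\mu(bf),\qquad \mu^*(b):=\overline{\mu(b^*)},\qquad b\in\sys,
\]
define NC measures for all $\mu\in\ncm$ and $f\in\A$. Let $\AC$ be the space of \emph{absolutely continuous} NC measures, those of the form $b\mapsto\tr(Kb)$ with $K$ of trace class on $\hardy$. An example is NC Lebesgue measure, $m(b)=\ip{1}{b1}$. Let $\An$ be the space of analytic NC measures, which is the annihilator of $\Anot$. By the Hahn--Banach theorem,
\begin{equation}\label{dist}
\dist(\mu,\An)=\sup\{|\mu(a)| : a\in\Anot,\ \|a\|\leq1\}.
\end{equation}

A positive NC measure $\lambda$ has a GNS space $\hardy(\lambda)$, the Hausdorff completion of $\A$ for the form $\lambda(a_1^*a_2)$. Left multiplication gives the GNS row isometry $\Pi_\lambda=\pi_\lambda(L)$, with cyclic vector $I+N_\lambda$. A row isometry is of \emph{von Neumann type} if the unital WOT-closed algebra it generates is self-adjoint. The type of $\lambda$ is by definition the type of $\Pi_\lambda$.

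\subsection{Structure of the universal row isometry}

We regard $\E$ as a subalgebra of the von Neumann algebra $\fM=\E^{\dagger\dagger}$, acting on the space $\cH$ of the universal representation. Every NC measure then has the form $\mu(b)=\ip{y}{bx}$ with $x,y\in\cH$, and one can take $y=x$ if $\mu$ is positive. The weak-$*$ and weak operator topologies agree on $\fM$.

The weak-$*$ closure in $\fM$ of a subspace $X\subseteq\E$ is $X^{\dagger\dagger}$. By Goldstine's theorem and convexity, the open unit ball of $X$ is strongly dense in the closed unit ball of $X^{\dagger\dagger}$. We use the same symbol for a functional or representation and for its weak-$*$ continuous extension to the second dual. Let $\fS$ and $\fS_0$ be the weak-$*$ closures of $\A$ and $\Anot$ in $\fM$, and let $\Phi:\fM\to\mathscr L(\hardy)$ be the normal extension of the identity representation.

The following is the structure theorem \cite[Theorem 2.6]{DKP}, applied to $\fS$; see also \cite[Section 5]{DLP} and \cite[Section 2.2]{CMT}.

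\begin{thm}[Davidson--Katsoulis--Pitts]\label{structure}
There is a projection $\fq\in\fS$ with the following properties.
\begin{enumerate}
\item The subspace $\fq^\perp\cH$ is invariant for $\fS$.
\item $\fM\fq=\fS\cap\ker\Phi$, and this space is contained in $\fS_0$.
\item $\Phi$ maps $\fS\fq^\perp$ isometrically and weak-$*$ homeomorphically onto $\Linf$.
\end{enumerate}
\end{thm}

We need two further known facts about $\fq$. The first follows from \cite[Theorem 3.4, Proposition 5.2]{DLP} and \cite[Corollary 4.17]{Ken}, which identify $\pi(\fq)$ with the structure projection of $\pi(L)$; see the proof of \cite[Theorem 2.4]{JMT}. The second is contained in \cite[Lemma 2.5]{CMT}.

\begin{thm}[Davidson--Li--Pitts, Kennedy; Clou\^atre--Martin--Timko]\label{known}\leavevmode
\begin{enumerate}
\item If $\pi$ is a unital $*$-representation of $\E$, then $\pi(L)$ is of von Neumann type if and only if $\pi(\fq)=I$.
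\item An NC measure that vanishes on $\fM\fq+\fq\fM$ is absolutely continuous.
\end{enumerate}
\end{thm}

Let $\fp$ be the largest central projection of $\fM$ with $\fp\leq\fq$. Thus $\fp^\perp$ is the central support of $\fq^\perp$, and its range is the closed span of $\fM\fq^\perp\cH$. By Theorem \ref{structure},
\begin{equation}\label{Mp}
\fM\fp\subseteq\fM\fq\subseteq\fS_0 .
\end{equation}

\begin{lemma}\label{pvN}
A vector $x\in\cH$ lies in $\fp\cH$ if and only if $L^\beta x\in\fq\cH$ for every $\beta\in\F$. For any unital $*$-representation $\pi$ of $\E$, the projection onto the von Neumann--type summand of $\pi(L)$ is $\pi(\fp)$.
\end{lemma}
\begin{proof}
If $x\in\fp\cH$, then $L^\beta x\in\fp\cH\subseteq\fq\cH$. Conversely, if $L^\beta x\in\fq\cH$ for all $\beta$, then $x=\fq x$ and $\fM x=\fM\fq x\subseteq\fS x\subseteq\fq\cH$. Hence $x$ is orthogonal to $\fM\fq^\perp\cH$, so $x\in\fp\cH$.

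A normal representation of $\fM$ annihilates $\fq^\perp$ if and only if it annihilates its central support $\fp^\perp$. By Theorem \ref{known}(1), the restriction of $\pi(L)$ to a reducing subspace is therefore of von Neumann type exactly when that subspace lies in the range of $\pi(\fp)$.
\end{proof}

\section{Kernels and ranges of free polynomials}

This section contains the two results on which the main theorem rests. The first says that a non-zero free polynomial has no kernel in $\fp\cH$. The second says that inner polynomials can move any vector of $\fp^\perp\cH$ almost entirely into $\fq^\perp\cH$.

Define the backward shifts by $B_kf=L_k^*(f-f(0)I)$. By checking on polynomials and using continuity, we see that $B_k$ maps $\A$ into $\A$ and that
\begin{equation}\label{gleason}
f=f(0)I+\sum_{k=1}^dL_k(B_kf),\qquad L_k^*f=f(0)L_k^*+B_kf.
\end{equation}

\begin{defn}
An element of $\A$ is \emph{rational} if it lies in a finite-dimensional subspace of $\A$ that is invariant for $B_1,\ldots,B_d$.
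\end{defn}

This is the usual notion of rationality for NC power series \cite{BR}. Every free polynomial is rational.

\begin{prop}\label{injective}
If $f\in\A$ is rational and non-zero, then $f$ is injective on $\fp\cH$.
\end{prop}
\begin{proof}
Suppose that $x\in\fp\cH$ and $fx=0$. Let $\mathcal V\subseteq\A$ be a finite-dimensional subspace that contains $f$ and is invariant for the $B_k$. Define the order of a non-zero $h\in\A$ to be the least length of a word $\alpha$ with $\hat h_\alpha\neq0$. Among the non-zero $h\in\mathcal V$ with $hx=0$, choose one of least order.

If $h(0)=0$, then \eqref{gleason} gives $(B_kh)x=L_k^*hx=0$ for all $k$, while some $B_kh$ is non-zero and has smaller order than $h$. Hence $h(0)\neq0$, and \eqref{gleason} now gives
\[
L_k^*x=-h(0)^{-1}(B_kh)x\in\mathcal Vx .
\]
For any $v\in\mathcal V$ it follows that $L_k^*vx=v(0)L_k^*x+(B_kv)x\in\mathcal Vx$. Thus $\mathcal K=\mathbb Cx+\mathcal Vx$ is a finite-dimensional subspace of $\fp\cH$ which is invariant for each $L_k^*$, and hence for $\fS^*$.

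By \eqref{Mp}, $\fS^*$ contains each $L_k\fp$. So $L_1,\ldots,L_d$ restrict to isometries of $\mathcal K$ with orthogonal ranges, and $d\dim\mathcal K\leq\dim\mathcal K$. As $d\geq2$, we conclude that $x=0$.
\end{proof}

The next lemma is a weak form of Popescu's Fej\'er--Riesz theorem \cite{Pop}. We include the standard separation argument; compare \cite{HM}.

\begin{lemma}\label{sos}
If $r_0$ is a free polynomial with $\|r_0\|<1$, then there are free polynomials $r_1,\ldots,r_n$ such that $\sum_{j=0}^nr_j^*r_j=I$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the space of free polynomials and let $\mathcal W$ be the real vector space of self-adjoint elements of $\mathcal P+\mathcal P^*$. Let $\Sigma\subseteq\mathcal W$ be the convex cone of finite sums of elements $r^*r$ with $r\in\mathcal P$. For $|\zeta|=1$,
\[
2I+\zeta L^\alpha+\bar\zeta L^{\alpha*}=(I+\zeta L^\alpha)^*(I+\zeta L^\alpha)\in\Sigma,
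\]
so $I$ is an algebraic interior point of $\Sigma$.

Suppose that $I-r_0^*r_0\notin\Sigma$. Then there is a non-zero real linear functional $\ell$ on $\mathcal W$ with $\ell\geq0$ on $\Sigma$ and $\ell(I-r_0^*r_0)\leq0$. Since $I$ is interior, we may normalize so that $\ell(I)=1$. After complexifying, $\ell(r^*s)$ is a semi-inner product on $\mathcal P$, and left multiplication defines a row isometry $\Pi$ on the Hausdorff completion. Then $\|r_0\|^2\geq\|r_0(\Pi)\|^2\geq\ell(r_0^*r_0)\geq1$, a contradiction.
\end{proof}

\begin{prop}\label{escape}
If $x\in\fp^\perp\cH$ and $\epsilon>0$, then there is an inner free polynomial $\theta$ with $\|\fq\theta x\|<\epsilon$.
\end{prop}
\begin{proof}
Since $\fq\theta=\fq\theta\fq$ for all $\theta\in\A$, we may assume that $x=\fq x$ and $\|x\|=1$. Choose a maximal family $(u_i)$ of non-zero partial isometries in $\fM$ with pairwise orthogonal initial projections and with ranges in $\fq^\perp\cH$. Put $e=I-\sum_iu_i^*u_i$. The polar decomposition of a non-zero element of $\fq^\perp\fM e$ would enlarge the family, so $\fq^\perp\fM e=0$. Hence $e\leq\fp$, which gives $ex=0$ and $\sum_i\|u_ix\|^2=1$.

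Fix $0<\delta<1/2$ and choose members $u_1,\ldots,u_N$ of the family with $\sum_{j=1}^N\|u_jx\|^2>(1-\delta)^2$. The isometries $V_j=L_1^jL_2$, $j\geq0$, have pairwise orthogonal ranges and leave $\fq^\perp\cH$ invariant. Therefore
\[
v:=\sum_{j=1}^NV_ju_j\fq
\]
satisfies $\|v\|\leq1$, $\fq v=0$ and $\|vx\|>1-\delta$. Moreover $v\in\fM\fq\subseteq\fS$, so there is a free polynomial $r_0$ with $\|r_0\|<1$ and $\|r_0x-vx\|<\delta$.

Take $r_1,\ldots,r_n$ from Lemma \ref{sos} and set $\theta=\sum_{j=0}^nV_jr_j$. This is a free polynomial with $\theta^*\theta=\sum_jr_j^*r_j=I$, and
\[
\|\theta x-V_0r_0x\|^2=1-\|r_0x\|^2\leq1-(1-2\delta)^2\leq4\delta .
\]
Since $\fq V_0vx=0$, we obtain $\|\fq\theta x\|\leq\|\theta x-V_0vx\|\leq2\sqrt\delta+\delta$. This is less than $\epsilon$ when $\delta$ is small.
\end{proof}

On $\fq^\perp\cH$ we have the following form of the Riemann--Lebesgue lemma.

\begin{lemma}\label{RL}
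If $w\in\fq^\perp\cH$ and $y\in\cH$, then
\[
\lim_{n\to\infty}\ \sup\{|\ip{y}{aL_1^nw}| : a\in\A,\ \|a\|\leq1\}=0.
\]
\end{lemma}
\begin{proof}
For $a\in\A$ we have $aw=a\fq^\perp w$ and $\Phi(a\fq^\perp)=a$. By Theorem \ref{structure}(3), there is a trace-class operator $K$ on $\hardy$ with $\ip{y}{aw}=\tr(Ka)$ for all $a\in\A$. Let $P_n$ be the projection of $\hardy$ onto the closed span of the $\mathfrak z^\alpha$ with $|\alpha|\geq n$. Then $aL_1^n=P_naL_1^n$, so the supremum is at most the trace norm of $KP_n$. This tends to zero.
\end{proof}

\section{Complex NC measures}

\subsection{The von Neumann part}

By \eqref{Mp}, $\fp b\in\sys^{\dagger\dagger}$ for every $b\in\sys$, so the following definition makes sense.

\begin{defn}\label{defvN}
The \emph{von Neumann part} of $\mu\in\ncm$ is the NC measure $\mu_{\vN}(b)=\mu(\fp b)$.
\end{defn}

If $\lambda$ is positive, Lemma \ref{pvN} shows that
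\[
\lambda_{\vN}(b)=\ip{I+N_\lambda}{P_{\lambda;\vN}\,\pi_\lambda(b)(I+N_\lambda)},
\]
where $P_{\lambda;\vN}$ projects onto the von Neumann--type summand of $\Pi_\lambda$. In \cite{JMT} this formula is the definition, and it is extended to complex $\mu$ by writing $\mu$ as a linear combination of four positive NC measures. Since Definition \ref{defvN} is linear in $\mu$, the two notions coincide. Also, a positive $\lambda$ is of von Neumann type if and only if $\lambda(\fp^\perp)=0$, so such measures form a hereditary cone.

In \cite[Theorem 3.18, Corollary 3.19]{JMT} it is asserted that the dilation part is likewise additive, and that the dilation--type measures form a hereditary cone. These two assertions are not correct.

\begin{eg}\label{nonadd}
Let $d=2$, and let $\xi$ be the positive NC measure with $\xi(L^\alpha)=1$ if $\alpha$ does not contain the letter $2$, and $\xi(L^\alpha)=0$ otherwise. Its GNS row isometry $\Pi$ is of dilation type \cite[Section 6]{JMT}. Put $e=I+N_\xi$ and $w=\Pi_2e$. Then $\Pi_1e=e$, and the vectors $\Pi^\alpha w$ are orthonormal. Hence $\Pi_1^n(e\pm w)\to e$ weakly, so both $e+w$ and $e-w$ are cyclic. The positive NC measures
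\[
\xi_\pm(b)=\ip{e\pm w}{\pi_\xi(b)(e\pm w)}
\]
therefore have GNS row isometries unitarily equivalent to $\Pi$, and are of dilation type. However, $\xi_++\xi_-=2\xi+2m$, and $m$ is absolutely continuous.
\end{eg}

The F\&M Riesz theorem of \cite{JMT} is nevertheless true, and is a special case of Theorem \ref{main}.

\subsection{Corner decomposition}

Set $\fq_1=\fq$ and $\fq_0=\fq^\perp$. Since $\fM\fq\subseteq\fS$ and $\fq\fM\subseteq\fS^*$, the three corners $\fq_i\fM\fq_j$ with $(i,j)\neq(0,0)$ lie in $\sys^{\dagger\dagger}$. By subtraction, $\fq_0c\,\fq_0\in\sys^{\dagger\dagger}$ whenever $c\in\sys^{\dagger\dagger}$. Every NC measure thus decomposes linearly as
\[
\mu=\mu_{00}+\mu_{01}+\mu_{10}+\mu_{11},\qquad \mu_{ij}(c):=\mu(\fq_ic\,\fq_j),\quad c\in\sys^{\dagger\dagger}.
\]

\begin{lemma}\label{corners}
Let $\mu\in\ncm$. If $(i,j)\neq(0,0)$, then $\|\mu_{ij}\|$ is the norm of $\mu$ on $\fq_i\fM\fq_j$. Similarly, $\|\mu_{\vN}\|$ is the norm of $\mu$ on $\fM\fp$. Moreover, $\mu$ is absolutely continuous if and only if $\mu=\mu_{00}$.
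\end{lemma}
\begin{proof}
The maps $c\mapsto\fq_ic\,\fq_j$ and $c\mapsto\fp c$ are contractive projections of $\sys^{\dagger\dagger}$ onto the stated spaces, which proves the claims about norms. If $\mu=\mu_{00}$, then $\mu\in\AC$ by Theorem \ref{known}(2). If $\mu\in\AC$, its extension has the form $c\mapsto\tr(K\Phi(c))$. Then $\mu=\mu_{00}$ because $\Phi(\fq)=0$.
\end{proof}

\section{Analytic and nearly analytic NC measures}

We can now prove the main result.

\begin{thm}[Sharp NC F\&M Riesz Theorem]\label{main}
Let $d\geq2$ and $\mu\in\ncm$.
\begin{enumerate}
\item[(a)] Let $f$ be a non-zero free polynomial, or more generally a non-zero rational element of $\A$. If the functional $a\mapsto\mu(af)$ on $\A$ extends weak-$*$ continuously to $\Linf$, then $\mu_{\vN}=0$.
\item[(b)] For every $\mu$,
\[
\|\mu_{\vN}\|=\inf\{\dist(\theta\cdot\mu,\An) : \theta\text{ an inner free polynomial}\}.
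\]
In particular, $\mu_{\vN}=0$ if and only if there are inner free polynomials $\theta_n$ and analytic NC measures $\nu_n$ with $\|\theta_n\cdot\mu-\nu_n\|\to0$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\mu(b)=\ip{y}{bx}$ with $x,y\in\cH$.

(a) There is a trace-class operator $K$ such that $\mu(af)=\tr(Ka)$ for $a\in\A$. By weak-$*$ continuity, $\mu(sf)=\tr(K\Phi(s))$ for all $s\in\fS$. By Theorem \ref{structure}(2), it follows that $\mu(sf)=0$ for $s\in\fM\fp$. Given $b\in\sys$, let
\[
s_n=\fp\,b\,(f^*f+n^{-1}I)^{-1}f^*\in\fM\fp .
\]
By Proposition \ref{injective}, $f^*f$ is injective on its reducing subspace $\fp\cH$. The spectral theorem gives $s_nf\to\fp b$ strongly, and hence $\mu_{\vN}(b)=\lim_n\mu(s_nf)=0$.

(b) Let $\theta$ be inner, and let $b\in\sys$ with $\|b\|\leq1$. By \eqref{Mp}, $s=\fp b\theta^*$ is a contraction in $\fS_0$, so it is a weak-$*$ limit of contractions $a_i\in\Anot$. Since $s\theta=\fp b$, equation \eqref{dist} gives
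\[
|\mu_{\vN}(b)|=\lim_i|\mu(a_i\theta)|\leq\dist(\theta\cdot\mu,\An).
\]
Thus $\|\mu_{\vN}\|$ is at most the infimum.

For the reverse inequality, let $\epsilon>0$. By Proposition \ref{escape}, there is an inner free polynomial $\theta_0$ such that $u=\fq\theta_0\fp^\perp x$ has norm less than $\epsilon$. Put $w=\fq^\perp\theta_0\fp^\perp x$. By Lemma \ref{RL}, there is an $n$ such that $|\ip{y}{aL_1^nw}|<\epsilon$ for every contraction $a\in\A$. The free polynomial $\theta=L_1^n\theta_0$ is inner, and for every such $a$,
\[
|\mu(a\theta)|=\big|\mu_{\vN}(a\theta)+\ip{y}{aL_1^nu}+\ip{y}{aL_1^nw}\big|\leq\|\mu_{\vN}\|+\epsilon\|y\|+\epsilon .
\]
By \eqref{dist}, the same bound holds for $\dist(\theta\cdot\mu,\An)$. Since $\epsilon$ was arbitrary, the proof is complete.
\end{proof}

\begin{cor}\label{hankel}
If $\mu_{\vN}\neq0$, then the columns $(\mu(L^{\alpha\beta}))_{\alpha\in\F}$, $\beta\in\F$, are linearly independent modulo $\ell^2(\F)$.
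\end{cor}
\begin{proof}
A non-trivial dependence modulo $\ell^2$ gives a non-zero free polynomial $f$ for which $h=\sum_\alpha\overline{\mu(L^\alpha f)}\,\mathfrak z^\alpha$ belongs to $\hardy$. Then $\mu(af)=\ip{h}{a1}$ for all $a\in\A$, and Theorem \ref{main}(a) applies.
\end{proof}

For instance, $\mu_{\vN}=0$ as soon as the moments of $\mu$ vanish on the words that end in one fixed word $\beta$. These make up only a fraction $d^{-|\beta|}$ of the words of each large length, and nothing is assumed about the other moments. The symmetry $\mu(L^\alpha L_1L_2)=\mu(L^\alpha L_2L_1)$, $\alpha\in\F$, is also sufficient.

Since analyticity is much more than is needed for $\mu_{\vN}=0$, one may ask what else it implies.

\begin{thm}\label{analytic}
Let $\mu\in\ncm$.
\begin{enumerate}
\item[(a)] $\mu$ is analytic if and only if $\mu_{11}=\mu_{01}=0$ and the absolutely continuous measure $\mu_{00}$ is analytic. In that case $\dist(\mu,\AC)=\|\mu_{10}\|$. Restriction to $\fq\fM\fq^\perp$ identifies $\An/(\An\cap\AC)$ isometrically with the space of all weak-$*$ continuous functionals on $\fq\fM\fq^\perp$.
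\item[(b)] With $\An^*=\{\nu^*:\nu\in\An\}$, we have $\dist(\mu,\An+\An^*)=\|\mu_{11}\|\geq\|\mu_{\vN}\|$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) An analytic $\mu$ vanishes on $\fS_0\supseteq\fM\fq$, so $\mu_{11}=\mu_{01}=0$. For any $\mu$, the measure $\mu_{10}$ annihilates $\A$, because $\fq\A\fq^\perp=0$. This proves the equivalence.

If $\mu\in\An$ and $\nu\in\AC$, then Lemma \ref{corners} gives $\|\mu-\nu\|\geq\|(\mu-\nu)_{10}\|=\|\mu_{10}\|$. Equality holds for $\nu=\mu_{00}\in\An\cap\AC$. This proves the distance formula and shows that restriction is isometric on the quotient. It is onto, since a weak-$*$ continuous functional $\psi$ on $\fq\fM\fq^\perp$ is the restriction of the analytic NC measure $b\mapsto\psi(\fq b\fq^\perp)$.

(b) By duality, the distance is the norm of $\mu$ on the annihilator of $\An+\An^*$ in $\sys^{\dagger\dagger}$, which is $\fS_0\cap\fS_0^*$. This space contains $\fq\fM\fq$ by Theorem \ref{structure}(2). Conversely, suppose that $s,s^*\in\fS_0$. The range of $\Phi(s^*)$ is orthogonal to $1$, so $\Phi(s)1=0$. Elements of $\Linf$ commute with the right shifts, for which $1$ is cyclic, so $\Phi(s)=0$. Thus $s$ and $s^*$ lie in $\fS\cap\ker\Phi=\fM\fq$, and $s\in\fq\fM\fq$. The result follows from Lemma \ref{corners} and the inclusion $\fM\fp\subseteq\fq\fM\fq$.
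\end{proof}

\begin{remark}\label{relate}
Theorem \ref{main} also applies to functionals on the Cuntz algebra. Pull such a functional back to $\tau\in\E^\dagger$, and let $\mu$ be its restriction to $\sys$. Since $\fp$ is central, Lemma \ref{corners} gives $\|\mu_{\vN}\|=|\tau|(\fp)$. Hence $\mu_{\vN}=0$ exactly when the GNS representation of $|\tau|$ has no von Neumann--type summand. In \cite[Theorem A]{CMT} this conclusion is obtained when $\tau$ annihilates all of $\A$. Theorem \ref{main}(a) obtains it when $\tau$ annihilates $\A f$ for one non-zero polynomial $f$, and Theorem \ref{main}(b) characterizes it. Theorem \ref{analytic}(a) is closer to existing work: it is a quantitative form of \cite[Theorem B]{CMT}, and it rests on the same lemma.

Kennedy and Yang \cite[Theorem 4.1]{KY} show that if a functional on $\Linf$ annihilates a two-sided ideal, then so do its absolutely continuous and singular parts. Following \cite{DLP}, they detect singularity by the norms of the functional on the powers of the ideal generated by $L_1,\ldots,L_d$. This test does not separate dilation type from von Neumann type. For example, the measure $\xi$ of Example \ref{nonadd} has norm one on every power of $\mathbb A_2^{(0)}$, although $\xi_{\vN}=0$. It is Proposition \ref{escape} that separates the two types.

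Finally, row isometries generated by a finite-dimensional co-invariant subspace are analyzed in \cite{DKS}, and the corresponding finitely correlated NC measures in \cite{JMS}. Their Hankel matrices have finite rank. The last step in the proof of Proposition \ref{injective} is in the spirit of that work, but Corollary \ref{hankel} needs only one relation among the columns.
\end{remark}

\section{A von Neumann--type example}

We now show that rationality in Theorem \ref{main}(a) cannot be traded for smoothness. Let $(\beta_n)_{n\geq0}$ be an enumeration of $\F$. Let $(\alpha_n)_{n\geq0}$ be words such that $\alpha_n$ is not a prefix of $\alpha_k$ for $n\neq k$; one choice is $\alpha_n=1^n2$. Choose $c_n>0$ with $\sum_nc_n^2=1$, and set
\[
\gamma_n=\alpha_n\beta_n,\qquad g=\sum_{n=0}^\infty c_nL^{\gamma_n}.
\]
The isometries $L^{\alpha_n}$ have pairwise orthogonal ranges. Hence the series converges in norm, $g$ is an inner element of $\Anot$, and
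\begin{equation}\label{code}
L^{\alpha_n*}g=c_nL^{\beta_n},\qquad n\geq0.
\end{equation}
States taking the value $1$ at an inner function have been studied before, notably by Kawamura \cite{Kaw} for geometric progressions of words, and in \cite{JMS,MS} for rational inner functions. What matters here is that every word occurs on the right side of \eqref{code}.

\begin{claim}\label{fixed}
If $x\in\cH$ and $gx=x$, then $x\in\fp\cH$.
\end{claim}
\begin{proof}
By the mean ergodic theorem, the orthogonal projection $P$ onto $\ker(I-g)\subseteq\cH$ is the strong limit of the averages $N^{-1}\sum_{k<N}g^k$. So $P\in\fS$. As $g(0)=0$, the operator $g$ has no non-zero fixed vector in $\hardy$, and $g\Phi(P)=\Phi(P)$ forces $\Phi(P)=0$. By Theorem \ref{structure}(2), $P\leq\fq$, so $x\in\fq\cH$.

The subspace $\fq\cH$ is invariant for each $L_k^*$. Therefore, by \eqref{code},
\[
L^{\beta_n}x=c_n^{-1}L^{\alpha_n*}gx=c_n^{-1}L^{\alpha_n*}x\in\fq\cH
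\]
for all $n$. Lemma \ref{pvN} gives $x\in\fp\cH$.
\end{proof}

\begin{claim}\label{state}
There is a positive NC measure $\lambda$ of von Neumann type such that $\lambda(I)=1$ and $(I-g)\cdot\lambda=0$. It can be chosen so that $\lambda(L^\alpha)=0$ whenever $\alpha$ lies outside the subgroup $\Gamma$ of the free group generated by the $\gamma_n$.
\end{claim}
\begin{proof}
Since $g$ is an isometry on $\hardy$ with range orthogonal to $1$, the vectors $g^k1$, $k\geq0$, are orthonormal. The unit vectors $h_N=N^{-1/2}\sum_{k<N}g^k1$ thus satisfy $\ip{h_N}{gh_N}=1-1/N$. Let $\omega$ be a weak-$*$ cluster point of the corresponding vector states on $\E$, so that $\omega(g)=1$, and let $\lambda$ be its restriction to $\sys$.

Write $\omega=\ip{x}{\,\cdot\,x}$ with $x\in\cH$ a unit vector. Equality in the Cauchy--Schwarz inequality gives $gx=x$. Hence $(I-g)\cdot\lambda=0$, and $\lambda(\fp^\perp)=0$ by Claim \ref{fixed}. Finally, the coefficients of $h_N$ are supported in $\Gamma$, and those of $L^\alpha h_N$ in the coset $\alpha\Gamma$. So $\ip{h_N}{L^\alpha h_N}=0$ when $\alpha\notin\Gamma$.
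\end{proof}

\begin{thm}\label{sharp}
Let $(\epsilon_\alpha)_{\alpha\in\F}$ be any strictly positive numbers. There are a non-zero $f\in\A$ with $|\hat f_\alpha|\leq\epsilon_\alpha$ for all $\alpha$, and a non-zero positive NC measure $\lambda$ of von Neumann type, such that $\lambda(af)=0$ for every $a\in\A$. In particular, Theorem \ref{main}(a) fails for entire NC functions $f$.
\end{thm}
\begin{proof}
Take $c_n=\min\{2^{-n},\epsilon_{\gamma_n}\}$ for $n\geq1$, and choose $c_0>0$ so that $\sum_nc_n^2=1$. Let $f=t(I-g)$ with $t=\min\{1,\epsilon_\varnothing,\epsilon_{\gamma_0}\}$, and apply Claim \ref{state}.
\end{proof}

The same construction shows that the suffix condition mentioned after Corollary \ref{hankel} is necessary as well as sufficient for sets of words that come from subgroups.

\begin{thm}\label{subgroup}
Let $G$ be a subgroup of the free group on the letters $1,\ldots,d$, and let $\Lambda=G\cap\F$. The following are equivalent.
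\begin{enumerate}
\item[(i)] Every $\mu\in\ncm$ with $\mu(L^\alpha)=0$ for all $\alpha\in\F\setminus\Lambda$ satisfies $\mu_{\vN}=0$.
\item[(ii)] Some word is not a suffix of any element of $\Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
If $\beta$ is a word as in (ii), then every $\mu$ as in (i) annihilates $\A L^\beta$, and Theorem \ref{main}(a) applies.

Suppose that (ii) fails. Choose $\sigma_1,\sigma_2\in\Lambda$ ending in the letters $1$ and $2$, respectively. Then $\rho=\sigma_1\sigma_2$ and $\eta=\sigma_2\sigma_1$ are distinct elements of $\Lambda$ of the same length. For each $n$, choose a word $\delta_n$ with $\delta_n\beta_n\in\Lambda$, and put $\alpha_n=\rho^n\eta\,\delta_n$. If $k>n$, then $\alpha_k$ begins with $\rho^n\rho$ while $\alpha_n$ begins with $\rho^n\eta$, so neither is a prefix of the other. Each $\gamma_n=\alpha_n\beta_n$ lies in $G$. The measure $\lambda$ of Claim \ref{state} therefore violates (i).
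\end{proof}

Nothing above uses the existence of von Neumann--type row isometries. We therefore obtain another proof of the theorem of Read \cite{Read,Dav}.

\begin{cor}[Read]
There is a row isometry $(\Pi_1,\ldots,\Pi_d)$ on a non-zero separable Hilbert space $\mathcal K$ such that the free polynomials in $\Pi$ are weak-$*$ dense in $\mathscr L(\mathcal K)$.
\end{cor}
\begin{proof}
The states of $\E$ with $\omega(g)=1$ form a weak-$*$ closed face, which is non-empty by the proof of Claim \ref{state}. An extreme point $\omega$ of this face is a pure state. Let $\pi$ be its irreducible GNS representation, acting on $\mathcal K$. By Claim \ref{fixed}, $\omega(\fp)=1$, so $\pi(\fp)=I$. Then \eqref{Mp} gives $\pi(\fS)\supseteq\pi(\fM\fp)=\mathscr L(\mathcal K)$, and we may take $\Pi=\pi(L)$.
\end{proof}

\end{document}
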